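% Claude. Autonomous unpublished manuscript
\input amstex

\define\R{\text{\rm{Re}}\,}
\define\I{\text{\rm{Im}}\,}
\define\artanh{\operatorname{artanh}}

\documentstyle {amsppt}
\magnification=\magstep1 \NoRunningHeads

\topmatter
\title
The growth of a power series and the non-real zeros of its Jensen
polynomials
\endtitle

\abstract Suppose that $f$ is a formal power series with real
coefficients whose $n$-th Jensen polynomial has $N_n$ non-real zeros.
Kim, Kim and Lee proved P\'olya's conjecture that $f$ converges
whenever $\langle N_n\rangle$ is bounded. It is shown that a fixed
proportion of non-real zeros may be allowed: if $\limsup N_n/n\leq
0.166$, then $f$ is an entire function of finite order. The order is
at most $2$ if $N_n=o(n)$, and $f$ is of genus $1^*$ if $\sum
N_n/n^2<\infty$; neither of these two conditions can be relaxed. The
results include an estimate of the coefficients of $f$ in terms of
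$\langle N_n\rangle$ with the best possible constant, and an
algebraic characterization of the real entire functions of genus
$1^*$.
\endabstract
\endtopmatter

\document

\heading 1. Introduction \endheading

The subject of this paper is the way in which the non-real zeros of
the Jensen polynomials of a power series control its growth. Let
$f(z)=\sum_{k=0}^\infty a_kz^k$ be a formal power series. We call it
{\it real} if all the $a_k$ are real. With $(n)_k=n(n-1)\cdots
(n-k+1)$, its {\it Appell} and {\it Jensen} polynomials are
$$
A(f,n)(z)=\sum_{k=0}^n (n)_k\,a_kz^{n-k}\quad\text{and}\quad
J(f,n)(z)=\sum_{k=0}^n (n)_k\,a_kz^{k}.
$$
For an entire function $h$ we write $M(r;h)$ for the maximum of $|h|$
on $|z|=r$, and $N(h;X)$ for the number of zeros of $h$ in a set $X$,
multiplicities included; $N(0;X)$ is taken to be $0$. The quantity we
study is
$$
N_n(f)=N(J(f,n);\Bbb C\setminus\Bbb R)=N(A(f,n);\Bbb C\setminus\Bbb R).
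$$
As in \cite{7}, {\it weak} convergence of power series means
convergence of each coefficient, and {\it strong} convergence means
locally uniform convergence in $\Bbb C$.

A real entire function is of {\it genus $1^*$} if it has the form
$$
f(z)=cz^me^{-\alpha z^2+\beta z}\prod_j\left(1-\frac
z{t_j}\right)e^{z/t_j}, \tag 1.1
$$
where $c,\beta\in\Bbb R$, $m$ is a non-negative integer, $\alpha\geq0$
and $\sum|t_j|^{-2}<\infty$. No condition is put on the arguments of
the $t_j$; when they are all real we obtain the Laguerre-P\'olya
class. By a theorem of P\'olya and Schur \cite{12}, a real formal
power series belongs to that class if and only if $N_n(f)=0$ for all
$n$. In 1915 P\'olya \cite{11} obtained the following extension for
series with a positive radius of convergence, and conjectured that it
holds for all formal series. Kim, Kim and Lee proved the conjecture
in 2019 \cite{7, Theorem 3.6}.

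\proclaim{Theorem (P\'olya, Kim-Kim-Lee)} Let $f$ be a real formal
power series. Then $\langle N_n(f)\rangle$ is bounded if and only if
$f$ represents an entire function of genus $1^*$ with finitely many
non-real zeros.
\endproclaim

The later work known to us starts from an entire function whose
zeros lie in a strip, and draws conclusions about the polynomials.
Kim and Lee \cite{8} gave conditions for the Jensen polynomials of
its derivatives to have only real zeros. Campbell and Jalowy \cite{3}
found limiting distributions of the zeros of $A(f,n)$. Ono \cite{10}
showed that $O(\sqrt{n\log n}\,)$ zeros at most are non-real for the
series attached to the Riemann and Dedekind zeta functions. In the
opposite direction we know of no result which allows $N_n(f)$ to tend
to infinity. The proof in \cite{7} uses power sums of the zeros whose
exponents depend on the bound for $N_n(f)$.

Our first result shows that a positive proportion of the zeros may be
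non-real.

\proclaim{Theorem 1.1} Let $f$ be a real formal power series, and put
$\epsilon=\limsup N_n(f)/n$.
\roster
\item If $\epsilon<1$, then $|a_n|^{1/n}=O(n^s)$ for some real number
$s$ depending only on $\epsilon$.
\item If $\epsilon\leq0.166$, then $s$ may be taken negative, so that
$f$ represents an entire function of finite order.
\endroster
\endproclaim

\remark{Remarks} (i) The Appell polynomials of $z/(e^z-1)$ are the
Bernoulli polynomials, and the $n$-th of these has $(2/(\pi
e)+o(1))n$ real zeros \cite{6; 4}. Hence (2) is false with $0.766$ in
place of $0.166$. We have not determined the critical proportion.
(ii) The upper limit cannot be replaced by the lower limit. If
$f(z)=\sum c_jz^{k_j}$, then $N_n(f)\leq k_j$ for $n<k_{j+1}$, however
large the $c_j$ are.
\endremark

The proof is uniform in $f$, and gives a convergence theorem.

\proclaim{Theorem 1.2} Suppose that $f_1,f_2,\dots$ are real formal
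power series which converge weakly to a non-zero series $f$, and that
there is an $n_0$ such that $N_n(f_k)\leq0.166\,n$ for all $n\geq n_0$
and all $k$. Then all these series represent entire functions, and
$f_k\to f$ strongly.
\endproclaim

A real polynomial with $N$ non-real zeros satisfies $N_n\leq N$ for
all $n$, so this contains the convergence assertion of \cite{7,
Theorem 1.2}.

The next theorem is our main estimate.

\proclaim{Theorem 1.3} For every $\theta>0$ there is an $\epsilon>0$
with the following property. If $f$ is a real formal power series and
$\limsup N_n(f)/n\leq\epsilon$, then there is a constant $C$ such
that
$$
|a_n|^{1/n}\leq\frac C{\sqrt n}\exp\left(\left(\frac12+\theta\right)
\sum_{k=1}^n\frac{N_k(f)}{k^2}\right)\qquad(n=1,2,\dots).
$$
In particular, if $N_n(f)=o(n)$, then $f$ represents an entire
function of order at most $2$.
\endproclaim

The series in the exponent also governs the genus.

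\proclaim{Theorem 1.4} Let $f$ be a real formal power series.
\roster
\item If $\sum N_n(f)/n^2<\infty$, then $f$ represents an entire
function of genus $1^*$.
\item If $f$ is of the form (1.1) with $\alpha>0$, then $\sum
N_n(f)/n^2<\infty$.
\endroster
Consequently, $f$ represents an entire function of genus $1^*$ if and
only if
$$
\sum_{n=1}^\infty\frac{N_n(e^{-cz^2}f)}{n^2}<\infty\qquad\text{for
every } c>0.
$$
\endproclaim

\remark{Remarks} (i) P\'olya's conjecture follows from (1) and
Hurwitz's theorem, since $J(f,n)(z/n)\to f(z)$ strongly when $f$ is
entire. (ii) The condition $\alpha>0$ cannot be dropped from (2),
because $N_n(\cosh z)\geq n-1$.
\endremark

Theorems 1.3 and 1.4 are sharp in a strong sense: the constant $1/2$
is attained for every prescribed rate of growth of $N_n(f)$.

\proclaim{Theorem 1.5} There is a constant $c>0$ such that, whenever
$\nu_0=0$ and $0\leq\nu_{n+1}-\nu_n\leq1$ for all $n$, some real
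formal power series $f$ satisfies $N_n(f)\leq\nu_n$ for all $n$ and
$$
|a_n|^{1/n}\geq\frac c{\sqrt n}\exp\left(\frac12\sum_{k=1}^n
\frac{\nu_k}{k^2}\right)\qquad(n=2,4,6,\dots).
$$
\endproclaim

\proclaim{Corollary} \roster
\item For $0\leq\epsilon\leq0.166$ let $\rho(\epsilon)$ be the
supremum of the orders of the real series $f$ with $\limsup
N_n(f)/n\leq\epsilon$. Then $\rho(\epsilon)\geq2/(1-\epsilon)$, and
$\rho(\epsilon)=2+2\epsilon+o(\epsilon)$ as $\epsilon\to0$.
\item Let $\langle\nu_n\rangle$ be non-negative and non-decreasing.
The condition that $N_n(f)\leq\nu_n$ for all $n$ forces a real series
$f$ to be of genus $1^*$ if and only if $\sum\nu_n/n^2<\infty$.
\endroster
\endproclaim

Theorems 1.1 and 1.2 are proved in Section 2. In Section 3 we count
the non-real zeros of certain perturbations of the Hermite
polynomials, and in Section 4 we deduce Theorems 1.3 and 1.4. Section
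5 contains the proof of Theorem 1.5, and the analogous results for
zeros in a half line or a half plane.

\heading 2. Proofs of Theorems 1.1 and 1.2 \endheading

We begin with some known facts. The Hermite-Poulain theorem says that
if $p$ is a real polynomial and $b\in\Bbb R$, then $p'-bp$ has no more
non-real zeros than $p$. One of its consequences is
$$
N_n(p)\leq N(p;\Bbb C\setminus\Bbb R)\qquad(n=0,1,\dots); \tag 2.1
$$
see \cite{7, Proposition 3.1}. For $m\geq1$ we put
$f_m^*(z)=J(f,m)(z/m)$.

\proclaim{Proposition 2.1} Let $f$ be a real formal power series.
\roster
\item $N_n(f)\leq N_{n+1}(f)$, $N_n(f')\leq N_{n+1}(f)$ and
$N_{n+1}(zf)=N_n(f)$.
\item If $g(z)=ce^{-\alpha z^2+\beta z}f(\lambda z)$ with
$c,\lambda\in\Bbb R\setminus\{0\}$, $\beta\in\Bbb R$ and $\alpha\geq0$,
then $N_n(g)\leq N_n(f)$, with equality if $\alpha=0$.
\item $N_n(f_m^*)\leq\min\{N_n(f),N_m(f)\}$.
\endroster
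\endproclaim

\demo{Proof} Assertion (1) follows from Rolle's theorem and the
identities
$$
A(f,n+1)'=A(zf,n+1)=(n+1)A(f,n),\qquad J(f,n+1)'=(n+1)J(f',n).
$$
With $D=d/dz$ we have $A(f,n)=f(D)z^n$. If $\alpha=0$, the zeros of
$A(g,n)$ are therefore a real affine image of those of $A(f,n)$. The
operator $e^{-\alpha D^2}$ is the limit of $(1-\alpha D^2/k)^k$, so it
does not increase the number of non-real zeros, by the theorems of
Hermite-Poulain and Hurwitz. This proves (2). Finally,
$J(J(f,m),n)=J(J(f,n),m)$, and (3) is obtained by applying (2.1) to
$J(f,m)$ and to $J(f,n)$. \qed
\enddemo

It follows that dividing $f$ by a monomial, or replacing $f(z)$ with
$f(\lambda z)$, affects only the constants in Theorems 1.1, 1.3 and
1.4. In their proofs we may thus suppose that $a_0=1$.

The next proposition is of the same kind as the bounds of Schur
\cite{13} and of Borwein, Erd\'elyi and K\'os \cite{2} for the number
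of real zeros of a polynomial.

\proclaim{Proposition 2.2} Suppose that $0<\delta<1$ and
$0<\Lambda<\delta\artanh\delta$. Then there is an $\eta>0$ such that
every monic polynomial $p$ of degree $n\geq1$ with
$$
M(1;p)\leq e^{\eta n}\quad\text{and}\quad|p(0)|\geq e^{-\Lambda n}
$$
has fewer than $\delta n$ real zeros.
\endproclaim

\demo{Proof} The hypothesis on $\Lambda$ means that
$\delta\coth(\Lambda/\delta)>1$. Hence we can choose first $y>0$ and
then $\eta>0$ so that
$$
\delta\coth\left(y+\frac{\Lambda+2\eta}\delta\right)>
1+8\eta\sum_{k=1}^\infty ke^{-2ky}. \tag 2.2
$$
Let $z_1,\dots,z_n$ be the zeros of $p$. Put $w_j=z_j$ if $|z_j|\leq1$
and $w_j=1/\bar z_j$ otherwise, and write $|w_j|=e^{-y_j}$. By
Jensen's formula, $\Pi=\prod\max\{1,|z_j|\}$ is at most $e^{\eta n}$.
Therefore
$$
\sum_jy_j=2\log\Pi-\log|p(0)|\leq(\Lambda+2\eta)n.
$$
The polynomial $q(z)=\prod(1-w_jz)$ has no zeros in $|z|<1$, and
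$|q(z)|=|p(\bar z)|/\Pi\leq e^{\eta n}$ on $|z|=1$. Carath\'eodory's
inequality for the coefficients of $\log q$ gives $|\sum_jw_j^k|\leq
2k\eta n$ for $k\geq1$, and so
$$
\sum_j\R\frac{1+e^{-2y}w_j^2}{1-e^{-2y}w_j^2}\leq
n\left(1+8\eta\sum_{k=1}^\infty ke^{-2ky}\right).
$$
Every term on the left is positive, and the $j$-th term equals
$\coth(y+y_j)$ if $z_j$ is real. Suppose that $R\geq\delta n$ of the
zeros are real. Since $\coth$ is convex and decreasing on
$(0,\infty)$, the left side is at least
$$
R\coth\left(y+\frac{(\Lambda+2\eta)n}R\right)\geq\delta
n\coth\left(y+\frac{\Lambda+2\eta}\delta\right),
$$
which contradicts (2.2). \qed
\enddemo

\proclaim{Proposition 2.3} Let $0<\epsilon<1$. There are a real number
$s$ and an integer $n_1\geq2$ such that, if $f$ is a real formal power
series, $a_0=1$, $n\geq n_1$ and $N_n(f)\leq\epsilon n$, then
$$
n^{-s}|a_n|^{1/n}\leq\max_{1\leq k<n}k^{-s}|a_k|^{1/k}. \tag 2.3
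$$
If $(1-\epsilon)\artanh(1-\epsilon)>1$, then $s$ may be taken negative.
\endproclaim

\demo{Proof} Put $\delta=1-\epsilon$ and choose $\Lambda$ with
$0<\Lambda<\delta\artanh\delta$, taking $\Lambda=1$ if that is
possible. Let $\eta$ be as in Proposition 2.2. We fix $s$ so that
$$
\phi(x)=sx\log x-\Lambda x-(1-x)\log(1-x)\leq\eta/2\qquad(0\leq x\leq1).
$$
Every sufficiently large $s$ will do, because the sum of the last two
terms is less than $\eta/2$ near $x=0$ and near $x=1$. If $\Lambda=1$,
that sum is never positive, and we take $s=-\eta$.

Suppose that (2.3) fails. After replacing $f(z)$ with $f(\lambda z)$
we have $|a_n|=1$ and $|a_k|\leq(k/n)^{sk}$ for $1\leq k\leq n$. Put
$w=e^{\Lambda-1}$ and
$$
p(z)=(nw)^{-n}A(f,n)(nwz)=\sum_{k=0}^n\frac{(n)_k\,a_k}{(nw)^k}z^{n-k}.
$$
This polynomial is monic and has at least $\delta n$ real zeros. From
$(j/e)^j\leq j!$ and $n!\leq en(n/e)^n$ we see that $|p(0)|\geq
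e^{-\Lambda n}$, and that the coefficient of $z^{n-k}$ is at most
$en\,e^{n\phi(k/n)}$ in modulus. Thus $M(1;p)\leq en(n+1)e^{\eta n/2}$.
This contradicts Proposition 2.2 once $n$ is large. \qed
\enddemo

If $a_0=1$, $n_2\geq n_1$ and $N_n(f)\leq\epsilon n$ for all $n\geq
n_2$, then an induction based on (2.3) gives
$$
|a_n|^{1/n}\leq n^s\max_{1\leq k<n_2}k^{-s}|a_k|^{1/k}\qquad(n=1,2,\dots).
\tag 2.4
$$
Since $0.834\artanh0.834=1.0017\ldots>1$, there is an
$\epsilon_1>0.166$ for which $s$ is negative.

\demo{Proof of Theorem 1.1} For (1), apply (2.4) with
$(1+\epsilon)/2$ in place of $\epsilon$. For (2), apply it with
$\epsilon_1$. \qed
\enddemo

\demo{Proof of Theorem 1.2} Each $f_k$ is entire by Theorem 1.1.
Choose $l$ with $f^{(l)}(0)\ne0$, and for large $k$ put
$g_k=f_k^{(l)}/f_k^{(l)}(0)$. By Proposition 2.1 there is an $n_2\geq
n_1$, independent of $k$, such that $N_n(g_k)\leq
N_{n+l}(f_k)\leq\epsilon_1n$ for $n\geq n_2$. As $\langle g_k\rangle$
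converges weakly, (2.4) shows that the $n$-th coefficient of $g_k$ is
at most $(Cn^s)^n$ in modulus, where $s<0$ and $C$ does not depend on
$k$ or $n$. Hence $\langle g_k\rangle$ converges strongly, and the
theorem follows on integrating $l$ times. \qed
\enddemo

\heading 3. Zeros of Perturbed Hermite Polynomials \endheading

Throughout this section $h$ is a real entire function, $n$ is a
positive integer, $F(t)=e^{-nt^2/2}h(t)$ and
$$
P(z)=\frac1{n!}A(F,n)(nz)=\frac1{2\pi i}\int_{|\zeta|=\rho}e^{nz\zeta}
F(\zeta)\zeta^{-n-1}\,d\zeta\qquad(\rho>0). \tag 3.1
$$
Thus $P$ has $N_n(F)$ non-real zeros. If $h=1$, then $P$ is a multiple
of $He_n(\sqrt n\,z)$, where $He_n$ is the Hermite polynomial for the
weight $e^{-x^2/2}$; its zeros are then simple and lie in $(-2,2)$. We
shall bound $N_n(F)$ from below and from above in terms of $h$.

The saddle point method for (3.1) is classical, and it is the main
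tool in \cite{3} and \cite{10} as well. Here $h$ may have many zeros
near the saddle point, so we do not seek an asymptotic formula.
Instead we estimate $P$ by $h$ and $h$ by $P$, and then pass to
subharmonic limits. We need the following theorem \cite{5, Theorem
4.1.9}. A sequence of subharmonic functions which is bounded above in
a plane domain has a subsequence $\langle u_k\rangle$ which either
tends to $u\equiv-\infty$ uniformly on compact sets, or converges in
$L^1_{\text{loc}}$ to a subharmonic function $u$. In both cases
$$
\limsup u_k=u\ \text{ a.e.,}\qquad\limsup\,\max_Eu_k\leq\max_Eu\
\text{ for compact }E. \tag 3.2
$$

For $0<\delta<1/2$ we put
$$
K_\delta=\{t\in\Bbb C:\delta\leq|t|\leq1-\delta,\ |\I t|\geq|t|/2\}.
$$

\proclaim{Proposition 3.1} Given $0<\delta<1/2$ and $\kappa>0$, there
is an $\eta>0$ such that the conditions
$$
\sqrt n\leq L\leq\eta n,\qquad M(1;h)\geq1,\qquad M(2;h)\leq e^L
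$$
imply $N(h;K_\delta)\leq N_n(F)+\kappa L$.
\endproclaim

\demo{Proof} Put
$$
\Phi(\tau)=\tau^{-n}e^{n(1+\tau^2/2)}\quad\text{and}\quad
H(\tau)=P(\tau+\tau^{-1})/\Phi(\tau).
$$
Since $\deg P\leq n$, the function $H$ is entire. The map
$\tau\mapsto\tau+\tau^{-1}$ is univalent on
$\Omega=\{\tau:|\tau|<1,\ \I\tau\ne0\}$ and takes no real value there.
Hence
$$
N(H;\Omega)\leq N_n(F). \tag 3.3
$$

We first estimate $H$ by $h$. If $0<|\tau|<1$ and $\zeta=\tau
e^{i\phi}$, then
$$
(\tau+\tau^{-1})\zeta-\frac{\zeta^2}2=1+\frac{\tau^2}2+(e^{i\phi}-1)
+(1-\cos\phi)\tau^2e^{i\phi},
$$
and therefore
$$
\left|e^{n(\tau+\tau^{-1})\zeta}F(\zeta)\zeta^{-n}\right|\leq
|\Phi(\tau)|\,|h(\zeta)|\,e^{-n(1-\cos\phi)(1-|\tau|^2)}. \tag 3.4
$$
Taking $\rho=|\tau|$ in (3.1), we find that $|H(\tau)|\leq e^L$ and
that
$$
|H(\tau)|\leq\max_{|\phi|\leq\gamma}|h(\tau e^{i\phi})|+
e^{L-n(1-\cos\gamma)(1-|\tau|^2)}\qquad(0<\gamma<\pi). \tag 3.5
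$$

Next we estimate $h$ by $H$. Fix $t$ with $0<|t|<1$, and for
$\rho\ne|t|$ put
$$
I_\rho(z)=\frac1{2\pi i}\int_{|\zeta|=\rho}e^{nz(\zeta-t)}F(\zeta)
\zeta^{-n-1}\frac{d\zeta}{\zeta-t}.
$$
Then $I_\rho'(z)=ne^{-nzt}P(z)$. Let $0<\gamma<1$ with
$(1+\gamma)|t|<1$, and write $z(\lambda)=\lambda t+(\lambda t)^{-1}$,
$z_\pm=z(1\pm\gamma)$ and $\rho_\pm=(1\pm\gamma)|t|$. By the residue
theorem, $I_{\rho_+}-I_{\rho_-}$ is the constant $F(t)t^{-n-1}$. Hence
$$
F(t)t^{-n-1}=I_{\rho_+}(z_+)-I_{\rho_-}(z_-)-n\int_{1-\gamma}^{1+\gamma}
e^{-nz(\lambda)t}\Phi(\lambda t)H(\lambda t)z'(\lambda)\,d\lambda.
\tag 3.6
$$
A calculation shows that
$$
e^{-nz(\lambda)t}\Phi(\lambda t)=t^{-n}e^{-nt^2/2}e^{n\Psi(\lambda)},
\qquad\Psi(\lambda)=\frac{t^2(\lambda-1)^2}2+1-\frac1\lambda-\log\lambda.
$$
As $\lambda\to1$ we have
$\Psi(\lambda)=(t^2-1)(\lambda-1)^2/2+O(|\lambda-1|^3)$. If $\gamma$ is
small enough in terms of $t$, it follows that $\R\Psi(\lambda)\leq
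-c(\lambda-1)^2$ for $|\lambda-1|\leq\gamma$, where $c=(1-|t|^2)/4$.
By (3.4) with $\tau=(1\pm\gamma)t$,
$$
|I_{\rho_\pm}(z_\pm)|\leq\frac{e^L}{\gamma|t|}
\left|e^{-nz_\pm t}\Phi((1\pm\gamma)t)\right|.
$$
Substituting in (3.6), we obtain
$$
|h(t)|\leq C\left(n\max_{|\lambda-1|\leq\gamma}|H(\lambda t)|+
e^{L-c\gamma^2n}\right), \tag 3.7
$$
where $C$ depends only on $t$ and $\gamma$.

Now suppose that the proposition is false. Then there is a sequence
of triples $(n,L,h)$ which satisfy the bounds on $h$, such that
$L\geq\sqrt n$, $L/n\to0$ and
$$
N(h;K_\delta)>N_n(F)+\kappa L. \tag 3.8
$$
Along this sequence $n\to\infty$ and $L^{-1}\log n\to0$. After
passing to a subsequence, $L^{-1}\log|h|$ has a limit $v$ in $|t|<2$
and $L^{-1}\log|H|$ has a limit $u$ in $|t|<1$, in the sense described
before (3.2). We have $v\not\equiv-\infty$, because $M(1;h)\geq1$.

By (3.2), (3.5) and (3.7), for almost every $t$ in the unit disk and
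all small $\gamma>0$,
$$
u(t)\leq\max_{|\phi|\leq\gamma}v(te^{i\phi})\quad\text{and}\quad
v(t)\leq\max_{|\lambda-1|\leq\gamma}u(\lambda t).
$$
Letting $\gamma\to0$ and using upper semicontinuity, we conclude that
$u=v$ almost everywhere in the unit disk. Thus the counting measures
of the zeros of $h$ and of $H$, divided by $L$, converge weakly in
the disk to the same measure $\omega=\Delta v/(2\pi)$. Since $K_\delta$
is a compact subset of the open set $\Omega$,
$$
\limsup\frac{N(h;K_\delta)}L\leq\omega(K_\delta)\leq\omega(\Omega)\leq
\liminf\frac{N(H;\Omega)}L.
$$
As $\omega(K_\delta)$ is finite, this contradicts (3.3) and (3.8). \qed
\enddemo

The upper bound is obtained by a device familiar from the theory of
quasi-orthogonal polynomials.

\proclaim{Proposition 3.2} If $h(0)=1$, then $N_n(F)\leq5+2\log
M(38;h)$.
\endproclaim

\demo{Proof} We may assume that $n\geq2$. Write $h(t)=\sum h_kt^k$ and
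$M=M(38;h)$. For $0\leq k\leq n$ let $e_k(z)$ be the coefficient of
$t^{n-k}$ in $e^{nzt-nt^2/2}$; it is a multiple of $He_{n-k}(\sqrt
n\,z)$. Then
$$
P=\sum_{k=0}^nh_ke_k,\qquad e_0'=ne_1,\qquad
e_{k+1}=ze_k-\frac{n-k+1}ne_{k-1}\quad(1\leq k<n).
$$
By induction, $e_k=U_ke_0+V_ke_1$, where $U_k$ and $V_k$ are real
polynomials bounded in modulus by $(1+|z|)^k$. Hence $P=Ue_0+Ve_1$,
where $U$ and $V$ are real polynomials whose moduli for $|z|\leq18$
are at most $\sum|h_k|19^k\leq2M$.

The zeros of $e_0$ lie in $(-2,2)$, so that
$|e_1/e_0|=|e_0'/(ne_0)|\leq1$ on $|z|=3$. The function $P/e_0$ is
analytic for $|z|\geq3$ and tends to $1$ at infinity. By the maximum
principle, $|U(z_0)|+|V(z_0)|\geq1$ at some point $z_0$ with $|z_0|=3$.
Let $G$ be one of $U,V$ with $|G(z_0)|\geq1/2$. Jensen's formula in
the disk $|z-z_0|\leq15$ shows that $G$ has at most $\log(4M)$ zeros in
$|z-z_0|\leq5$, and hence in $[-2,2]$.

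If $G=V$, call the zeros of $e_0$ nodes; at these points $P=Ge_1$, and
$e_1$ alternates in sign. If $G=U$, call the zeros of $e_1$ nodes; at
these points $P=Ge_0$, and $e_0$ alternates in sign. There are at
least $n-2$ closed intervals bounded by consecutive nodes, and at most
$2\log(4M)$ of them contain a zero of $G$. Each of the others has a
zero of $P$ in its interior. Since $\deg P=n$, we get
$N_n(F)\leq2+2\log(4M)$. \qed
\enddemo

\heading 4. Proofs of Theorems 1.3 and 1.4 \endheading

As in the work of Lindwart and P\'olya \cite{9} and in \cite{7}, the
aim is to bound the sum of the inverse squares of the moduli of the
zeros of a polynomial, and the zeros are divided into two classes
according to their arguments. What is new is that we proceed one
scale at a time.

Let $g$ be a real polynomial with $g(0)=1$ and with zeros
$t_1,t_2,\dots$. We call $t_j$ {\it bad} if $|\I t_j|\geq|t_j|/2$, and
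{\it good} otherwise. A good zero satisfies $\R
t_j^{-2}\geq|t_j|^{-2}/2$. For $r>0$ we put
$$
v(r)=\sum_{|t_j|>r}t_j^{-2},\qquad
\mu(r)=\sum_j\min\left\{1,\frac{r^3}{|t_j|^3}\right\},\qquad
b(r)=N(g;rK_\delta).
$$
The number $v(r)$ is real, and it can increase only when $r$ passes
the modulus of a bad zero. We shall use the primary factor
$E(w)=(1-w)e^{w+w^2/2}$, for which $\log|E(w)|\leq c_0|w|^3$ in $\Bbb C$
with an absolute constant $c_0$.

\proclaim{Proposition 4.1} For $0<\delta<1/2$ there is a
$Q\geq1/\delta$, depending only on $\delta$, such that
$$
b(r)\leq N_n(g)+\delta\mu(r)+\sqrt n
$$
whenever $n\geq\max\{v(r)r^2,\ Q,\ Q\mu(r)\}$.
\endproclaim

\demo{Proof} Consider the real entire function
$$
h(t)=\prod_{|t_j|\leq r}\left(t-\frac{t_j}r\right)\prod_{|t_j|>r}
E\left(\frac{rt}{t_j}\right).
$$
We have $N(h;K_\delta)=b(r)$, and $\log M(2;h)\leq c_1\mu(r)$ with an
absolute constant $c_1\geq1$. The mean of $\log|h|$ over the unit
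circle is $0$, so $M(1;h)\geq1$. For suitable real $c$ and $\beta$,
$$
F(t)=e^{-nt^2/2}h(t)=c\exp\left(\beta t-\frac{n-v(r)r^2}2\,t^2\right)g(rt),
$$
and Proposition 2.1 gives $N_n(F)\leq N_n(g)$. Put $L=c_1\mu(r)+\sqrt
n$, so that $L/n\leq c_1/Q+1/\sqrt Q$. If $Q$ is large enough,
Proposition 3.1 applies with $\kappa=\delta/c_1$ and gives the result.
\qed
\enddemo

We shall integrate this inequality with respect to $2\,dr/r^3$. Let
$B(R)$ and $G(R)$ be the sums of $|t_j|^{-2}$ over the bad zeros and
the good zeros in $|t|\leq R$, respectively. A bad zero is counted by
$b(r)$ exactly when $|t_j|/(1-\delta)\leq r\leq|t_j|/\delta$, and
$$
\int_{|t_j|/(1-\delta)}^{|t_j|/\delta}\frac{2\,dr}{r^3}=
\frac{1-2\delta}{|t_j|^2}. \tag 4.1
$$
Cutting this integral off at $R$ diminishes it by at most $R^{-2}$,
and there are at most $\mu(R)$ zeros in $|t|\leq R$. Hence, if
$|t_j|\geq1$ for all $j$,
$$
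\int_1^Rb(r)\frac{2\,dr}{r^3}\geq(1-2\delta)B(R)-\frac{\mu(R)}{R^2}
\qquad(R\geq1). \tag 4.2
$$
Termwise integration also gives
$$
\int_0^R\mu(r)\frac{2\,dr}{r^3}\leq3B(R)+3G(R)+\frac{2\mu(R)}{R^2}.
\tag 4.3
$$

The heart of the argument is the following bound, in which the degree
of $g$ does not appear.

\proclaim{Theorem 4.2} For every $\theta>0$ there is an $\epsilon_0>0$
with the following property. Suppose that $g$ is a real polynomial,
$g(0)=1$, $|t_j|\geq1$ for all $j$, $|\sum t_j^{-2}|\leq3$, and that
$N_n(g)\leq\epsilon_0n$ for $n\geq n_0$. Then
$$
\sum_j|t_j|^{-2}\leq C\exp\left((1+\theta)\sum_{n=1}^\infty
\frac{N_n(g)}{n^2}\right),
$$
where $C$ depends only on $\theta$ and $n_0$.
\endproclaim

\demo{Proof} Choose $0<\delta\leq1/32$ with
$(1-10\delta)^{-1}\leq1+\theta$. Let $Q$ be as in Proposition 4.1, and
put $\epsilon_0=\delta/(2Q)$. The function
$$
\psi(x)=N_{\lceil x\rceil}(g)+\sqrt{\lceil x\rceil}\qquad(x\geq1)
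$$
is non-decreasing. Since $N_n(g)\leq n$, there is an absolute constant
$c_2$ such that
$$
\int_1^\infty\frac{\psi(x)}{x^2}\,dx\leq\sum_{n=1}^\infty
\frac{N_n(g)}{n^2}+c_2. \tag 4.4
$$

Call $r\geq1$ {\it regular} if $v(r)r^2\geq Q\max\{1,\mu(r)\}$. Put
$\chi(r)=\psi(v(r)r^2)$ if $r$ is regular, and $\chi(r)=0$ otherwise.
For regular $r$ we apply Proposition 4.1 with $n=\lceil
v(r)r^2\rceil$. For the other $r$ we apply it with $n=\lceil
Q\max\{1,\mu(r)\}\rceil+n_0$, and note that in this case
$$
N_n(g)+\sqrt n\leq2\epsilon_0n+1/\epsilon_0\leq\delta\mu(r)+C_1,
$$
where $C_1>0$ depends only on $\delta$ and $n_0$. Thus
$$
b(r)\leq\chi(r)+2\delta\mu(r)+C_1\qquad(r\geq1).
$$
Put $I(R)=\int_1^R2\chi(r)r^{-3}\,dr$. From (4.2) and (4.3) we obtain
$$
(1-8\delta)B(R)-6\delta G(R)\leq I(R)+\frac{2\mu(R)}{R^2}+C_1.
$$
As $6\delta\leq(1-8\delta)/4$, this implies
$$
(1-8\delta)\left(3+B(R)-\frac{G(R)}4\right)\leq
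I(R)+\frac{2\mu(R)}{R^2}+C_1+3. \tag 4.5
$$
On the other hand,
$$
v(R)=\sum_jt_j^{-2}-\sum_{|t_j|\leq R}\R t_j^{-2}\leq3+B(R)-\frac{G(R)}2.
\tag 4.6
$$
If $R$ is regular, then $\mu(R)/R^2\leq v(R)/Q\leq\delta v(R)$, and
(4.5) and (4.6) give
$$
v(R)\leq W(R),\qquad\text{where}\quad W(R)=\frac{I(R)+C_1+3}{1-10\delta}.
$$

Now put $x(r)=W(r)r^2$. We have just shown that
$\chi(r)\leq\psi(x(r))$ for all $r\geq1$. The function $W$ is locally
absolutely continuous and non-decreasing, so $x'/x\geq2/r$ almost
everywhere. Hence
$$
(1-10\delta)\frac{W'}W=\frac{2\chi}{Wr^3}\leq\frac{\psi(x)}x\cdot\frac2r
\leq\frac{\psi(x)}{x^2}\,x'
$$
almost everywhere. Integrating and using (4.4), we get
$$
W(\infty)\leq W(1)\exp\left((1+\theta)\left(\sum_{n=1}^\infty
\frac{N_n(g)}{n^2}+c_2\right)\right).
$$

Finally, let $R\to\infty$ and write $B=B(\infty)$, $G=G(\infty)$. Since
$g$ is a polynomial, $\mu(R)/R^2\to0$, and $v(R)=0$ for large $R$. Thus
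(4.5) gives $3+B-G/4\leq W(\infty)$, and (4.6) gives
$G/4\leq3+B-G/4$. It follows that $G\leq4W(\infty)$ and
$B\leq2W(\infty)$. As $W(1)$ depends only on $\theta$ and $n_0$, the
theorem is proved. \qed
\enddemo

\demo{Proof of Theorem 1.3} Let $\epsilon_0$ be given by Theorem 4.2
with $2\theta$ in place of $\theta$, and put
$\epsilon=\min\{\epsilon_0/2,\,0.166\}$. By Theorem 1.1, $f$ is entire.
We may therefore normalize it so that $a_0=1$ and
$\sum_{k\geq1}|a_k|<1$. Choose $n_0$ with $N_n(f)\leq\epsilon_0n$ for
$n\geq n_0$.

Let $g=f_m^*$. The coefficients of $g$ are $a_k(m)_k/m^k$, so $g$ has
no zeros in $|z|\leq1$, and
$$
\left|\sum_jt_j^{-2}\right|=\left|a_1^2-2a_2\left(1-\frac1m\right)\right|
\leq3.
$$
By Proposition 2.1, $N_n(g)\leq\epsilon_0n$ for $n\geq n_0$, and
$$
\sum_{n=1}^\infty\frac{N_n(g)}{n^2}\leq\sum_{n=1}^m\frac{N_n(f)}{n^2}
+\frac{N_m(f)}m\leq\sum_{n=1}^m\frac{N_n(f)}{n^2}+1.
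$$
Let $S_m$ denote the sum of $|t_j|^{-2}$ over the zeros of $f_m^*$.
Theorem 4.2 yields
$$
S_m\leq C\exp\left((1+2\theta)\sum_{n=1}^m\frac{N_n(f)}{n^2}\right),
\tag 4.7
$$
with $C$ independent of $m$. If $a_m\ne0$, then $f_m^*$ has degree $m$,
and the inequality of the arithmetic and geometric means gives
$$
|a_m|e^{-m}\leq|a_m|\frac{m!}{m^m}=\prod_j|t_j|^{-1}\leq
\left(\frac{S_m}m\right)^{m/2}.
$$
Together with (4.7) this is the required estimate. If $N_n(f)=o(n)$,
it shows that $|a_n|^{1/n}\leq n^{-1/2+o(1)}$, so the order is at most
$2$. \qed
\enddemo

\demo{Proof of Theorem 1.4} Suppose that $\sum N_n(f)/n^2<\infty$.
Since $N_n(f)/n\leq\sum_{k\geq n}N_k(f)/k^2$, we have $N_n(f)=o(n)$.
Hence $f$ is entire and of order at most $2$. Normalize $f$ as in the
last proof. By (4.7) there is an $S$ such that $S_m\leq S$ for all
$m$. Since $f_m^*\to f$ strongly, the zeros $\tau_1,\tau_2,\dots$ of
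$f$ satisfy $\sum|\tau_j|^{-2}\leq S$. By Hadamard's theorem, $f$ has
the form (1.1) with these zeros and some real $\alpha$. We must show
that $\alpha\geq0$.

Write $v_m$ for the function $v$ attached to $g=f_m^*$. We have
$a_1^2-2a_2=2\alpha+\sum\tau_j^{-2}$. If $f$ has no zeros on $|z|=R$, it
follows from Hurwitz's theorem that
$$
\lim_{m\to\infty}v_m(R)=2\alpha+\sum_{|\tau_j|>R}\tau_j^{-2}. \tag 4.8
$$
Fix $0<\delta<1/2$ and put $T=Q(1+S)$, where $Q$ is as in Proposition
4.1. For $g=f_m^*$ we have $|v_m(r)|\leq S$ and $\mu(r)\leq Sr^2$, so
that proposition applies with $n=\lceil Tr^2\rceil$ for every $r\geq1$.
It gives
$$
b(r)\leq\psi(Tr^2)+\delta\mu(r),\qquad\text{where now}\quad
\psi(x)=N_{\lceil x\rceil}(f)+\sqrt{\lceil x\rceil}.
$$
We integrate over $r\geq R\geq1$ and use (4.1) and (4.3). Since only
bad zeros make a negative contribution to $v_m(R)$,
$$
-(1-2\delta)v_m(R)\leq(1-2\delta)\sum\Sb t_j\text{ bad}\\|t_j|>R\endSb
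|t_j|^{-2}\leq T\int_{TR^2}^\infty\frac{\psi(x)}{x^2}\,dx+3\delta S.
$$
The integral converges and does not depend on $m$. Letting
$m\to\infty$ and then $R\to\infty$, we see from (4.8) that
$-2\alpha(1-2\delta)\leq3\delta S$. As $\delta$ is arbitrary,
$\alpha\geq0$. This proves (1).

To prove (2), let $f$ be given by (1.1) with $\alpha>0$ and $f(0)=1$.
Put $r=\sqrt{n/\alpha}$ and
$$
h(t)=\prod_{|t_j|\leq r}\left(1-\frac{rt}{t_j}\right)\prod_{|t_j|>r}
E\left(\frac{rt}{t_j}\right).
$$
Then $f(rt)=e^{\beta't-wr^2t^2/2}h(t)$, where $\beta'$ is real and
$w=2\alpha+\sum_{|t_j|>r}t_j^{-2}$. For large $n$ we have $w\geq\alpha$,
that is, $wr^2\geq n$. Propositions 2.1 and 3.2 then give
$$
N_n(f)\leq N_n(e^{-nt^2/2}h)\leq5+C\sum_j\min\left\{\frac r{|t_j|},
\frac{r^3}{|t_j|^3}\right\},
$$
with an absolute constant $C$. For $X>0$ the sum
$$
\sum_{n=1}^\infty\frac1{n^2}\min\left\{\left(\frac nX\right)^{1/2},
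\left(\frac nX\right)^{3/2}\right\}
$$
is at most an absolute constant times $1/X$. Taking $X=\alpha|t_j|^2$
and summing over $j$, we obtain (2).

The last assertion follows from (1) and (2), because multiplication
by $e^{-cz^2}$ replaces $\alpha$ with $\alpha+c$. \qed
\enddemo

\heading 5. Sharpness, and Zeros in a Half Line or a Half Plane
\endheading

The results of this section rest on the following form of a classical
theorem of Laguerre, whose short proof is given at the end.

\proclaim{Proposition 5.1} Let $X$ be a set of positive numbers, none
of them an integer, with $\sum_{\xi\in X}\xi^{-2}<\infty$, and put
$$
\phi(x)=\prod_{\xi\in X}\left(1-\frac x\xi\right)e^{x/\xi}. \tag 5.1
$$
If the real polynomial $\sum_{k=0}^dc_kz^k$ has $Z$ positive zeros,
then $\sum_{k=0}^d\phi(k)c_kz^k$ has at least $Z-\#(X\cap[0,d])$
positive zeros.
\endproclaim

\demo{Proof of Theorem 1.5} Put $l_k=\lfloor\nu_{2k}/2\rfloor$, so that
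$l_k-l_{k-1}$ is $0$ or $1$. Let $X=\{k-1/2:l_k>l_{k-1}\}$; then
$\#(X\cap[0,k])=l_k$. With $\phi$ given by (5.1), define
$$
f(z)=\sum_{k=0}^\infty\frac{(-1)^k\phi(k)}{k!}z^{2k}.
$$
Let $d=\lfloor n/2\rfloor$. As a polynomial in $z^2$, $J(e^{-z^2},n)$
has degree $d$ and has $d$ positive zeros. We get $J(f,n)$ from it by
multiplying the coefficient of $z^{2k}$ by $\phi(k)$. Proposition 5.1
therefore gives $N_n(f)\leq2l_d\leq\nu_n$.

It remains to bound $|\phi(k)|$ from below for $k\geq1$. If
$\xi<2k$, then $|1-k/\xi|\geq|\xi-k|/(2k)$, and the latter number is
less than $1$. Hence
$$
\prod\Sb\xi\in X\\\xi<2k\endSb\left|1-\frac k\xi\right|\geq
\prod_{j=1}^k\left(\frac{j-1/2}{2k}\right)^2\geq(4e)^{-2k}.
$$
If $\xi>2k$, then $\log(1-k/\xi)+k/\xi\geq-k^2/\xi^2$, and these lower
bounds add up to at least $-k/2$. For $n/2\leq x\leq(n+1)/2$ we have
$\#(X\cap[0,x])\geq(\nu_n-3)/2$. Consequently
$$
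\sum\Sb\xi\in X\\\xi<2k\endSb\frac1\xi\geq\int_{1/2}^{k+1/2}
\frac{\#(X\cap[0,x])}{x^2}\,dx\geq\sum_{n=1}^{2k}\frac{\nu_n-3}{n(n+1)}
\geq\sum_{n=1}^{2k}\frac{\nu_n}{n^2}-4,
$$
because $\nu_n\leq n$. Altogether,
$$
\log|\phi(k)|\geq k\sum_{n=1}^{2k}\frac{\nu_n}{n^2}-Ck
$$
with an absolute constant $C$. Since $|a_{2k}|\geq|\phi(k)|k^{-k}$, the
theorem follows. \qed
\enddemo

\demo{Proof of the Corollary} Theorem 1.5 with $\nu_n=\epsilon n$ gives
$\rho(\epsilon)\geq2/(1-\epsilon)$. For each $\theta>0$ and all small
$\epsilon$, Theorem 1.3 gives
$\rho(\epsilon)\leq2/(1-(1+2\theta)\epsilon)$. This proves (1).

One half of (2) is Theorem 1.4. For the other, suppose that
$\sum\nu_n/n^2=\infty$. Put $\tilde\nu_0=0$ and
$\tilde\nu_{n+1}=\min\{\tilde\nu_n+1,\nu_{n+1}\}$. Then
$\tilde\nu_n\leq\nu_n$, $0\leq\tilde\nu_{n+1}-\tilde\nu_n\leq1$ and
$\tilde\nu_{2n}\geq\min\{\nu_n,n\}$. The series $\sum\min\{\nu_n,n\}/n^2$
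diverges, since $\nu_n\geq n$ makes its terms with indices in $(n,2n]$
add up to at least $1/4$. Hence $\sum\tilde\nu_n/n^2=\infty$. Theorem
1.5 now provides an $f$ with $N_n(f)\leq\nu_n$ for which $\sqrt
n\,|a_n|^{1/n}$ is unbounded. This $f$ is not of genus $1^*$, because
a function of genus $1^*$ is $O(e^{C|z|^2})$ for some $C$. \qed
\enddemo

P\'olya also considered the numbers $N_n^+(f)=N(J(f,n);\Bbb
C\setminus[0,\infty))$, and the case in which they are bounded is
settled in \cite{7, Theorem 3.5}. Theorem 1.1 holds with $N_n^+$ in
place of $N_n$, since $N_n\leq N_n^+$. The counterparts of Theorems
1.3 and 1.4 (1) are as follows.

\proclaim{Theorem 5.2} Let $f$ be a real formal power series.
\roster
\item If $\theta>0$ and $\limsup N_n^+(f)/n$ is small enough in terms
of $\theta$, then
$$
|a_n|^{1/n}\leq\frac Cn\exp\left((1+\theta)\sum_{k=1}^n
\frac{N_k^+(f)}{k^2}\right)\qquad(n=1,2,\dots)
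$$
for some constant $C$.
\item If $\sum N_n^+(f)/n^2<\infty$, then $f$ represents an entire
function of the form $cz^me^{-\alpha z}\prod(1-z/t_j)$ with
$\alpha\geq0$ and $\sum|t_j|^{-1}<\infty$.
\endroster
\endproclaim

\demo{Proof} Put $g(z)=f(z^2)$. Then
$$
J(g,2n)(z)=\sum_{k=0}^n\frac{\Gamma(n+1/2)}{\Gamma(n+1/2-k)}\,(n)_k\,a_k
(4z^2)^k.
$$
Up to a factor $e^{\beta x}$ with $\beta$ real, the function
$\Gamma(n+1/2)/\Gamma(n+1/2-x)$ has the form (5.1) with
$X=\{n+1/2,\,n+3/2,\dots\}$. By Proposition 5.1, $J(g,2n)$, as a
polynomial in $z^2$, has at least as many positive zeros as $J(f,n)$.
It also has the same degree and the same order of vanishing at $0$.
Hence $N_{2n-1}(g)\leq N_{2n}(g)\leq2N_n^+(f)$, and
$$
\sum_{k=1}^{2n}\frac{N_k(g)}{k^2}\leq\sum_{k=1}^n\frac{N_k^+(f)}{k^2}+O(1).
$$
Both assertions follow on applying Theorems 1.3 and 1.4 to the even
series $g$. \qed
\enddemo

Now let $f$ have complex coefficients, and let $N_n^-(f)$ be the
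number of zeros of $J(f,n)$ in $\I z<0$. Benz \cite{1} showed that $f$
is entire if these numbers all vanish; see also \cite{7, Theorem
3.3}.

\proclaim{Theorem 5.3} If $f$ is a formal power series and $\limsup
N_n^-(f)/n\leq0.083$, then $f$ represents an entire function of finite
order. If $N_n^-(f)=o(n)$, the order is at most $2$.
\endproclaim

\demo{Proof} Write $f=f_1+if_2$, where $f_1$ and $f_2$ are real.
Suppose that $J(f,n)$ has degree $d$ and has $r$ real zeros. These are
zeros of both $J(f_1,n)$ and $J(f_2,n)$. After they are divided out,
the argument of $J(f,n)$ changes by $\pi(d-r-2N_n^-(f))$ along the real
axis. Hence the real and imaginary parts of the quotient each vanish
at $d-r-2N_n^-(f)-1$ real points at least. It follows that
$N_n(f_j)\leq2N_n^-(f)+1$ for $j=1,2$, and Theorems 1.1 and 1.3 apply
to $f_1$ and $f_2$. \qed
\enddemo

\demo{Proof of Proposition 5.1} Let $p(z)=\sum c_kz^k$. Multiplying
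each $c_k$ by $1-k/\xi$ turns $p(z)$ into
$-\xi^{-1}z^{\xi+1}(z^{-\xi}p(z))'$. By Rolle's theorem, at most one
positive zero is lost. None is lost if $\xi>d$, for then
$z^{-\xi}p(z)\to0$ as $z\to+\infty$. The factor $e^{k/\xi}$ only
dilates the zeros. This proves the assertion for finite $X$. The
general case follows from Hurwitz's theorem: since $\phi(k)\ne0$ for
every integer $k$, no zero tends to $0$ or to $\infty$ in the limit.
\qed
\enddemo

\Refs
\widestnumber\key{13}

\ref\key 1\by E. Benz\paper \"Uber lineare verschiebungstreue
Funktionaloperationen und die Nullstellen ganzer Funktionen\jour
Comment. Math. Helv.\vol 7\yr 1934\pages 243--289\endref

\ref\key 2\by P. Borwein, T. Erd\'elyi and G. K\'os\paper
Littlewood-type problems on $[0,1]$\jour Proc. London Math. Soc.
(3)\vol 79\yr 1999\pages 22--46\endref

\ref\key 3\by A. Campbell and J. Jalowy\paper P\'olya--Schur problems
and free probability\paperinfo arXiv:2605.31356\yr 2026\endref

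\ref\key 4\by H. Delange\paper Sur les z\'eros r\'eels des polyn\^omes
de Bernoulli\jour Ann. Inst. Fourier (Grenoble)\vol 41\yr 1991\pages
267--309\endref

\ref\key 5\by L. H\"ormander\book The Analysis of Linear Partial
Differential Operators I\publ Springer\publaddr Berlin\yr 1983\endref

\ref\key 6\by K. Inkeri\paper The real roots of Bernoulli
polynomials\jour Ann. Univ. Turku. Ser. A I\vol 37\yr 1959\endref

\ref\key 7\by M.-H. Kim, Y.-O. Kim and J. Lee\paper The convergence of
a sequence of polynomials with restricted zeros\jour J. Math. Anal.
Appl.\vol 478\yr 2019\pages 1121--1132\finalinfo Statements are
numbered as in the preprint, {\it The convergence of a sequence of
polynomials and the distribution of their zeros},
arXiv:1903.01140\endref

\ref\key 8\by Y.-O. Kim and J. Lee\paper A note on the zeros of Jensen
polynomials\paperinfo arXiv:2105.05386\yr 2021\endref

\ref\key 9\by E. Lindwart and G. P\'olya\paper \"Uber einen
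Zusammenhang zwischen der Konvergenz von Polynomfolgen und der
Verteilung ihrer Wurzeln\jour Rend. Circ. Mat. Palermo\vol 37\yr
1914\pages 297--304\endref

\ref\key 10\by K. Ono\paper An asymptotic Jensen--P\'olya criterion for
GRH\paperinfo arXiv:2610.38870\yr 2026\endref

\ref\key 11\by G. P\'olya\paper Algebraische Untersuchungen \"uber
ganze Funktionen vom Geschlechte Null und Eins\jour J. Reine Angew.
Math.\vol 145\yr 1915\pages 224--249\endref

\ref\key 12\by G. P\'olya and I. Schur\paper \"Uber zwei Arten von
Faktorenfolgen in der Theorie der algebraischen Gleichungen\jour J.
Reine Angew. Math.\vol 144\yr 1914\pages 89--113\endref

\ref\key 13\by I. Schur\paper Untersuchungen \"uber algebraische
Gleichungen\jour Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl.\yr
1933\pages 403--428\endref

\endRefs

\enddocument
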